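\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\TC}{\mathrm{TC}}
\renewcommand{\rho}{\varrho}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\trace}{trace}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Radial determinantal processes under a change of weight}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the central limit theorem of Ehrhardt and Rider for
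angular statistics of rotation invariant determinantal ensembles, under weaker
hypotheses. The variance is the squared Hilbert-Schmidt norm of a linear map
which stays the same when the weight is changed. Comparing norms then controls
the whole generating function, with no cumulant estimates and no Toeplitz theory.
\end{abstract}

\section{Introduction}
\label{s1}

Let $z_1,\dots,z_n\in\C$ be random points with joint law
\begin{equation}\label{density}
d\PP_{\m,n}=\frac{1}{Z_{\m,n}}\prod_{j<k}|z_j-z_k|^2\prod_{k=1}^n d\m(z_k),
\qquad d\m(re^{i\theta})=d\mu(r)\,d\theta .
\end{equation}
Here $\mu$ is a positive measure on $[0,\infty)$, not concentrated at $0$, whose
moments $m_\xi=\int r^\xi\,d\mu(r)$, $\xi\ge0$, are finite. (If $\mu$ has an atom
at $0$, points are to be read as pairs $(r,\theta)$.) Three cases to keep in mind
are the \emph{Ginibre ensemble}, with $d\mu=re^{-r^2}dr$; the \emph{circular
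unitary ensemble} (CUE), with $\mu$ the unit mass at $1$; and the \emph{truncated
Bergman process}, with $d\mu=r\,dr$ on $[0,1]$.

We are concerned with the fluctuations of the angular statistic
$$
X_{f,n}=\sum_{k=1}^n f(\arg z_k),
$$
where $f$ is a real function on the circle $\T$. For Ginibre and smooth $f$, Rider
\cite{Ri} found a variance of order $\ln n$. Ehrhardt and Rider \cite{ER} then
proved a central limit theorem (CLT) for a large class of $\mu$. They start from
the formula
\begin{equation}\label{detform}
\E\prod_{k=1}^n a(\arg z_k)=\det M_n(a),\qquad
M_n(a)=(a_{j-k}\,\rho_{j,k})_{0\le j,k<n},\qquad
\rho_{j,k}=\frac{m_{j+k}}{\sqrt{m_{2j}m_{2k}}},
\end{equation}
in which $a_k=\frac1{2\pi}\int_0^{2\pi}a(\theta)e^{-ik\theta}d\theta$. They prove a
Szeg\H{o}-Widom theorem for Hilbert-Schmidt perturbations of Toeplitz matrices,
find the asymptotics of a correcting trace, and make both results uniform enough
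to apply to an $n$-dependent symbol. Our purpose is to reach their CLT without any
of these steps.

A shorter route is already available from later work. For projection kernels and
bounded test functions, divergence of the variance is known to imply a CLT. This
principle grew out of \cite{CL,So}. It follows from the estimates of Breuer and
Duits \cite{BD}, as noted for CUE in \cite{BrD}, and is stated in general by
Deleporte and Lambert \cite{DL}; see also \cite[Sec.~4]{BuD}. The method of
\cite{BD} is to expand the logarithm of a Fredholm determinant and bound the terms
of every order by means of commutators. We use neither the principle nor the
expansion. In their place stands the inequality
\begin{equation}\label{key}
\frac{t^2}{2}\,e^{-2|t|\|f\|_\infty}\Var X_{f,n}
\;\le\;\ln\E\,e^{t(X_{f,n}-nf_0)}\;\le\;
\frac{t^2}{2}\,e^{2|t|\|f\|_\infty}\Var X_{f,n},
\end{equation}
valid for all real $t$, which comes from the equivalence of two weighted $L^2$
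norms. It is an old device to read derivatives of the middle term as moments in a
reweighted ensemble; see Johansson \cite{Jo} and, for the second derivative in the
determinantal setting, Berman \cite{Be}. The observation here is that the
reweighted ensemble needs no asymptotic analysis at all.

For a positive weight $\nu$, let $F\ell^p(\nu)$ be the space of functions on $\T$
with $\sum_k(|f_k|\nu_k)^p<\infty$, and write $F\ell^p_\sigma$ if
$\nu_k=(1+|k|)^\sigma$. These are the norms used in the proofs of \cite{ER}. The
hypotheses on $\mu$ are also theirs, except that they require $\beta>1/2$ in (C2).

\medskip\noindent
{\bf Moment assumption.} One of the following holds as $\xi\to\infty$.

\smallskip\noindent
{\bf (C1)} $(\ln m_\xi)''=O(\xi^{-\beta})$ for some $\beta>1$.

\smallskip\noindent
{\bf (C2)} There are a differentiable $h\ge0$ on $(0,\infty)$ and exponents
$0<\beta\le1$ and $\kappa,\gamma>1$ with
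$$
(\ln m_\xi)''=h(\xi)+O(\xi^{-\kappa}),\qquad h(\xi)=O(\xi^{-\beta}),\qquad
h'(\xi)=O(\xi^{-\gamma}),
$$
and $\iota(\xi):=\frac12\int_1^\xi h(x)\,dx\to\infty$.

\medskip
The main result is the following.

\begin{theorem}\label{thm1}
Let $\mu$ satisfy {\rm (C2)} and let $f\in F\ell^2_1$ be real. Then, as
$n\to\infty$,
$$
\frac{X_{f,n}-nf_0}{\sqrt{\iota(2n)}}\ \Rightarrow\
N\Big(0,\sum_{k\in\Z}k^2|f_k|^2\Big).
$$
\end{theorem}

This contains \cite[Thm.~1.1]{ER}, where $\beta>1/2$ and $f\in F\ell^2_\sigma$ with
$\sigma=\max\{1/\beta,3/(2\gamma)\}\ge1$. Our condition on $f$ says only that the
limiting variance is finite. For Ginibre one may take $h(\xi)=1/(2\xi)$, so that
$\iota(2n)=\frac14\ln 2n$.

We also recover the two companion results, \cite[Thms.~1.2 and 1.3]{ER}. To state
them, let $M(a)=(a_{j-k}\rho_{j,k})_{j,k\ge0}$ and $T(a)=(a_{j-k})_{j,k\ge0}$,
acting on $\ell^2$.

\begin{theorem}\label{thm2}
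Let $\mu$ satisfy {\rm (C1)}, put $\sigma=\max\{1/2,1/\beta\}$, and let $f$ be real.
\begin{enumerate}
\item[(a)] If $f\in L^\infty\cap F\ell^2_\sigma$, then $X_{f,n}-nf_0$ converges in
law to a centered variable $\cZ$.
\item[(b)] If $f$ lies in $F\ell^1_{2\sigma}$, or in $F\ell^2_{2\sigma+\eps}$ for
some $\eps>0$, then the cumulants of $\cZ$ are
$c_2=\trace C_2+\sum_{k\ge1}k|f_k|^2$ and $c_m=\trace C_m$ for $m\ge3$, where the
operators $C_m$ are determined by
\begin{equation}\label{rec}
M(f^m)=\sum_{k=0}^{m-1}\binom{m-1}{k}C_{m-k}M(f^k),\qquad m\ge1 .
\end{equation}
\end{enumerate}
\end{theorem}

Part (a) will follow from (\ref{key}) and Jensen's inequality. Part (b) is a
consequence of the last theorem, which allows complex symbols. When $T(a)$ is
invertible, put $G[a]=[T(a^{-1})^{-1}]_{00}$. For the continuous symbols below this
equals $\exp([\log a]_0)$.

\begin{theorem}\label{thm3}
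Let $a\in B$, with $B$ as specified below, and let $T(a)$ be invertible.
\begin{enumerate}
\item[(a)] Under {\rm (C2)} with $\beta>1/2$, take $B=F\ell^2(\nu)$, where $\nu$ is
even and, for $k\ge1$, is increasing with $\nu_{2k}=O(\nu_k)$ and
$\nu_k^2\ge\max\{k^{2/\beta},k^2\iota(2k^{2/\beta})\}$. Then
$$
\frac{\det M_n(a)}{G[a]^n\,e^{\iota(2n)\Omega[a]}}
\quad\text{has a finite limit, where}\quad
\Omega[a]=\frac12\sum_{k\in\Z}k^2[\log a]_k[\log a]_{-k}.
$$
\item[(b)] Under {\rm (C1)}, take $B=L^\infty\cap F\ell^2_\sigma$ with $\sigma$ as
in Theorem \ref{thm2}. Then $\det M_n(a)/G[a]^n$ has a finite limit. It equals
$\det(T(a^{-1})M(a))$ if $a$ lies in $F\ell^1_{2\sigma}$ or $F\ell^2_{2\sigma+\eps}$.
\end{enumerate}
Both limits are uniform on compact sets of such symbols.
\end{theorem}

The whole proof of Theorem \ref{thm1} is in Sections \ref{s2}--\ref{s4}, apart from
a standard identity recalled in the appendix. Section \ref{s5} proves Theorem
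\ref{thm2}(a). Toeplitz operators enter only in Section \ref{s6}, which treats the
remaining statements and on which nothing earlier depends.

We use the continuity theorem in the following form \cite{Cu}: if $\E e^{tY_n}$ has
a finite limit for every real $t$, then $Y_n$ converges in law, and in all moments,
to a variable having that limit as its generating function.

\section{On the moment condition}
\label{s2}

The measure $\mu$ will enter only through the second differences
$$
\delta_s=\ln m_{s+2}-2\ln m_{s+1}+\ln m_s,\qquad s=0,1,2,\dots,
$$
which are nonnegative by the Cauchy-Schwarz inequality. Telescoping in $i$ and then
in $j$ gives, for $d\ge1$,
\begin{equation}\label{xk}
x_k(d):=\sum_{i,j=0}^{d-1}\delta_{2k+i+j}
=\ln m_{2k+2d}-2\ln m_{2k+d}+\ln m_{2k}=-\ln\rho_{k+d,k}^2 .
\end{equation}

\begin{lemma}\label{l2}
Under either moment condition, $\delta_s\le C(s+1)^{-\beta}$. Under {\rm (C2)},
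\begin{equation}\label{tele}
\delta_s=\iota(s+2)-\iota(s)+\eps_s\quad(s\ge1),\qquad \sum_s|\eps_s|<\infty .
\end{equation}
\end{lemma}

\begin{proof}
For $s\ge1$ the mean value theorem gives $\xi,\eta\in(s,s+2)$ with
$\delta_s=(\ln m_\xi)''$ and $\iota(s+2)-\iota(s)=h(\eta)$. Hence
$\delta_s=O(s^{-\beta})$ and $\eps_s=O(s^{-\kappa}+s^{-\gamma})$.
\end{proof}

\section{Variance and generating function}
\label{s3}

Fix $n$ and a bounded real $f$. Regard $f$ as a function of $z$ and write
$X=X_{f,n}$. Let $\cP_n\subset L^2(\m)$ be the space of polynomials in $z$ of degree
less than $n$, with an orthonormal basis $e_0,\dots,e_{n-1}$. Andr\'eief's identity
(see the appendix) reads
\begin{equation}\label{gram}
\E\,e^{tX}=\det\big(\langle e^{tf}e_k,e_j\rangle\big)_{0\le j,k<n}.
\end{equation}
With $A_p=(\langle f^pe_k,e_j\rangle)$, the logarithm of the right side is
$t\trace A_1+\frac{t^2}{2}\trace(A_2-A_1^2)+O(t^3)$. We obtain the familiar formulas
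$\E X=\trace A_1$ and
\begin{equation}\label{var}
\Var X=\sum_{k<n}\Big(\|fe_k\|^2-\sum_{j<n}|\langle fe_k,e_j\rangle|^2\Big)
=\sum_{k<n}\dist(fe_k,\cP_n)^2=\|\Gamma\|_{\HS}^2,
\end{equation}
where $\|\cdot\|_{\HS}$ is the Hilbert-Schmidt norm and
$$
\Gamma:\cP_n\to L^2(\m)/\cP_n,\qquad p\mapsto fp+\cP_n .
$$
Rotation invariance has not been used, so (\ref{var}) holds equally for the
reference measure $e^{tf}\m$. For $\m$ itself we take $e_k=z^k/\sqrt{2\pi m_{2k}}$.
Then $\langle fe_k,e_j\rangle=f_{j-k}\rho_{j,k}$, and in particular $\E X=nf_0$.

\begin{proposition}\label{p3}
The inequality {\rm (\ref{key})} holds for all $\mu$ and $n$, all bounded real $f$,
and all real $t$.
\end{proposition}

\begin{proof}
Let $\phi(t)=\ln\E e^{t(X-nf_0)}$, so that $\phi(0)=\phi'(0)=0$. The second
derivative $\phi''(t)$ is the variance of $X$ under the law proportional to
$e^{tX}d\PP_{\m,n}$. That law is (\ref{density}) with $e^{tf}\m$ in place of $\m$. By
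(\ref{var}), $\phi''(t)$ is therefore $\|\Gamma\|_{\HS}^2$ computed in the norm of
$L^2(e^{tf}\m)$.

Now the vector spaces $\cP_n$ and $L^2/\cP_n$, and the map $\Gamma$ between them, do
not depend on $t$. Only the norms do. The $L^2$ norm changes by a factor between
$c^{-1}$ and $c=e^{|t|\|f\|_\infty/2}$, and hence so do the subspace norm and the
quotient norm. Apply $\|J\Gamma J'\|_{\HS}\le\|J\|\,\|\Gamma\|_{\HS}\,\|J'\|$, with
$J,J'$ the identity maps between the old and new norms, in both directions. This
shows that $\|\Gamma\|_{\HS}$ changes by a factor between $c^{-2}$ and $c^2$, that is,
$$
e^{-2|t|\|f\|_\infty}\Var X\le\phi''(t)\le e^{2|t|\|f\|_\infty}\Var X .
$$
Finally, $\phi(t)=\frac12t^2\phi''(s)$ for some $s$ between $0$ and $t$.
\end{proof}

\section{Limit theorems: the case $\boldsymbol{\beta\le1}$ (C2)}
\label{s4}

Only the variance remains to be found. In (\ref{var}) we have
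$\|fe_k\|^2=\sum_d|f_d|^2$. Collecting terms along diagonals and using (\ref{xk}),
we get, for any $\mu$,
\begin{equation}\label{vn}
\Var X_{f,n}=\sum_{d\ne0}|f_d|^2\,v_n(|d|),\qquad
v_n(d)=\min\{n,d\}+\sum_{0\le k<n-d}\big(1-e^{-x_k(d)}\big).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm1}]
For fixed $d,\ell\ge0$, summing (\ref{tele}) in steps of two gives
$$
\sum_{0\le k<n-d}\delta_{2k+\ell}=\iota(2n-2d+\ell)+O(1)=\iota(2n)+O(1).
$$
For fixed $d\ge1$ it follows that $\sum_{k<n-d}x_k(d)=d^2\iota(2n)+O(1)$. This sum
diverges, while its terms are nonnegative and tend to zero. As $1-e^{-x}\sim x$ for
$x\to0$, we conclude that $v_n(d)/\iota(2n)\to d^2$. Moreover $1-e^{-x}\le x$ gives
$$
v_n(d)\le d+d^2\sum_{s<2n}\delta_s\le Cd^2\iota(2n)
$$
for all large $n$, uniformly in $d\ge1$. By dominated convergence in (\ref{vn}),
$$
\frac{\Var X_{f,n}}{\iota(2n)}\to V:=\sum_{d\in\Z}d^2|f_d|^2 .
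$$
Functions in $F\ell^2_1$ are bounded, so we may put $t=\lambda/\sqrt{\iota(2n)}$ in
(\ref{key}), for any real $\lambda$. Both bounds tend to $\lambda^2V/2$, and the
continuity theorem finishes the proof.
\end{proof}

\noindent{\bf Remark.}
Among bounded $f$ the condition $f\in F\ell^2_1$ is necessary. If it fails, Fatou's
lemma gives $\Var X_{f,n}/\iota(2n)\to\infty$. By (\ref{key}) a CLT then still holds,
but on the larger scale $\sqrt{\Var X_{f,n}}$.

\section{Limit theorems: the case $\boldsymbol{\beta>1}$ (C1)}
\label{s5}

When the variance stays bounded, (\ref{key}) bounds the generating functions. Their
convergence comes from monotonicity, by an argument which for CUE is classical and
due to Szeg\H{o} (see \cite{GS}).

\begin{lemma}\label{l5}
For any $\mu$, bounded real $f$ and real $t$, the sequence
$\E e^{t(X_{f,n}-nf_0)}$ is nondecreasing in $n$.
\end{lemma}

\begin{proof}
By (\ref{gram}), $D_n=\E e^{tX_{f,n}}$ is the Gram determinant of $e_0,\dots,e_{n-1}$
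in $L^2(e^{tf}\m)$. So $D_{n+1}/D_n$ is the squared distance from $e_n$ to $\cP_n$ in
that space, which equals $(2\pi m_{2n})^{-1}\int|p|^2e^{tf}d\m$ for some monic $p$ of
degree $n$. The mean of $\ln|z-\zeta|$ over $|z|=r$ is $\ln\max\{r,|\zeta|\}\ge\ln r$.
Factoring $p$ and using Jensen's inequality, we find
$$
\frac1{2\pi}\int_0^{2\pi}|p(re^{i\theta})|^2e^{tf(\theta)}d\theta
\ge\exp\Big(tf_0+\frac1{2\pi}\int_0^{2\pi}\ln|p(re^{i\theta})|^2d\theta\Big)
\ge e^{tf_0}r^{2n}.
$$
Integration against $\mu$ gives $D_{n+1}/D_n\ge e^{tf_0}$.
\end{proof}

Under either moment condition, (\ref{xk}) and Lemma \ref{l2} show that
$0\le1-\rho_{k+d,k}\le\min\{1,Cd^2(k+1)^{-\beta}\}$. Using the first bound for
$k+1\le d^{2/\beta}$ and the second otherwise, we obtain
\begin{equation}\label{sum}
\sum_{k\ge0}(k+1)^{q-1}(1-\rho_{k+d,k})^p\le C_{p,q}\,d^{2q/\beta},
\qquad d\ge1,\quad 1\le q<p\beta .
\end{equation}

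\begin{proof}[Proof of Theorem \ref{thm2}(a)]
Since $1-\rho^2\le2(1-\rho)$, the case $p=q=1$ of (\ref{sum}) gives
$v_n(d)\le Cd^{2\sigma}$. Thus $\Var X_{f,n}$ is bounded, by (\ref{vn}). For each real
$t$ the sequence $\E e^{t(X_{f,n}-nf_0)}$ is then bounded by (\ref{key}) and monotone
by Lemma \ref{l5}. The continuity theorem applies.
\end{proof}

\section{Determinant asymptotics}
\label{s6}

We turn to Theorems \ref{thm3} and \ref{thm2}(b), whose statements involve Toeplitz
operators. Write $\|\cdot\|_{\TC}$ for the trace norm and $P_n$ for the projection of
$\ell^2$ onto the first $n$ coordinates. We need the following textbook facts; see
\cite[Chs.~2 and 10]{BS} and \cite[Ch.~9]{Si}.

\begin{enumerate}
\item[(i)] If $a\in L^\infty$ and $T(a)$ is invertible, then $a^{-1}\in L^\infty$ and
$T(a^{-1})$ is invertible. If also $a\in F\ell^1_0$, then $a$ has a logarithm in
$F\ell^1_0$.
\item[(ii)] The Krein algebra $L^\infty\cap F\ell^2_{1/2}$ is a Banach algebra, inverse
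closed in $L^\infty$. So are the other symbol classes in Theorem \ref{thm3}. (They
embed in $F\ell^1_0$, and their weights grow at most polynomially and satisfy
$\nu_{j+k}\le C(\nu_j+\nu_k)$. So Young's inequality and Gelfand theory apply.)
\item[(iii)] For $a,b$ in the Krein algebra, $T(ab)-T(a)T(b)$ is the product of the
Hankel matrices $(a_{j+k+1})$ and $(b_{-j-k-1})$. Hence its trace norm is at most
$\|a\|_{F\ell^2_{1/2}}\|b\|_{F\ell^2_{1/2}}$, and its trace is
$\sum_{k\ge1}ka_kb_{-k}$.
\item[(iv)] If $g\in F\ell^1_0$ is split as $g_-+g_+$ into negative and nonnegative
frequencies, then $T(e^g)=e^{T(g_-)}e^{T(g_+)}$. As the factors are triangular,
$G[e^g]=e^{g_0}$.
\item[(v)] The function $\det_2(I+R)=\det((I+R)e^{-R})$ is Lipschitz on bounded sets of
Hilbert-Schmidt operators. It equals $\det(I+R)e^{-\trace R}$ if $R$ is trace class.
\end{enumerate}

\begin{lemma}\label{l6a}
Let $K(a)=M(a)-T(a)$. In both parts of Theorem \ref{thm3},
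$\|K(a)\|_{\HS}\le C\|a\|_B$. Under {\rm (C1)}, $K$ maps $F\ell^1_{2\sigma}$ and
$F\ell^2_{2\sigma+\eps}$ boundedly into the trace class.
\end{lemma}

\begin{proof}
The claims for $B$ and $F\ell^1_{2\sigma}$ follow by applying (\ref{sum}) on each
diagonal, with $(p,q)=(2,1)$ and $(1,1)$ respectively. For the last claim, the entries
of $K(a)$ whose smaller index is $k$ form a matrix of rank at most two, with squared
Hilbert-Schmidt norm $y_k=\sum_d|a_d|^2(1-\rho_{k+|d|,k})^2$. Choose
$2<q<\min\{2\beta,2+\eps\}$. By the Cauchy-Schwarz inequality and (\ref{sum}),
$$
\|K(a)\|_{\TC}^2\le2\Big(\sum_k\sqrt{y_k}\Big)^2\le C\sum_k(k+1)^{q-1}y_k
\le C'\sum_d|a_d|^2|d|^{2q/\beta},
$$
and $q/\beta\le2\sigma+\eps$.
\end{proof}

For $a$ as in Theorem \ref{thm3}, put $b=a^{-1}\in B$, $S=T(b)$ and
$$
R=SM(a)-I=SK(a)+\big(T(b)T(a)-I\big).
$$
By (i)--(iii) and the lemma, $R$ is Hilbert-Schmidt and depends continuously on $a$ in
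that norm. The next step is a condensed form of \cite[Sec.~4]{ER}. The use of a Schur
complement is taken from there and from \cite{BS}.

\begin{proposition}\label{p6}
Uniformly on compact sets of such symbols,
$$
\frac{\det M_n(a)}{G[a]^n\exp(\trace P_nRP_n)}\to{\det}_2(I+R).
$$
\end{proposition}

\begin{proof}
Write operators in block form with respect to $P_n$ and $I-P_n$. The block $S_{22}$ is
a copy of $S$, so we can define $\Sigma_n=S_{11}-S_{12}S_{22}^{-1}S_{21}$. The row
$W=(I,\,-S_{12}S_{22}^{-1})$ satisfies $WS=(\Sigma_n,\,0)$. Multiplying $SS^{-1}=I$
and $SM(a)=I+R$ on the left by $W$ gives
$$
\Sigma_n(S^{-1})_{11}=I,\qquad \Sigma_nM_n(a)=I+R_{11}-E_n,\qquad
E_n=S_{12}S_{22}^{-1}R_{21}.
$$
Because $S$ is Toeplitz, deleting the first row and column of $\Sigma_n$ leaves
$\Sigma_{n-1}$. The first identity and Cramer's rule therefore give
$G[a]=\det\Sigma_{n-1}/\det\Sigma_n\neq0$, with $\det\Sigma_0=1$. So
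$\det\Sigma_n=G[a]^{-n}$, and the quotient in the statement equals
${\det}_2(I+R_{11}-E_n)\,e^{-\trace E_n}$. Now
$$
\|E_n\|_{\TC}\le\|b\|_{F\ell^2_{1/2}}\,\|S^{-1}\|\,\|(I-P_n)R\|_{\HS}\to0,
\qquad \|P_nRP_n-R\|_{\HS}\to0,
$$
and (v) gives the limit. When $a$ ranges over a compact set, so do $b$, $S^{-1}$ and
$R$, and both convergences are uniform.
\end{proof}

To evaluate the trace, set $\rho_{j,k}=0$ for $j<0$. Since $\sum_da_db_{-d}=1$,
\begin{equation}\label{trace}
\trace P_nRP_n=-\sum_{d\ne0}a_db_{-d}\,w_n(d),\qquad
w_n(d)=\sum_{k=0}^{n-1}(1-\rho_{k+d,k}).
\end{equation}
For $d\ge1$ the difference $w_n(-d)-w_n(d)=\sum_{\max\{0,n-d\}\le k<n}\rho_{k+d,k}$ lies
in $[0,d]$ and tends to $d$. It is thus enough to prove the next lemma for $d\ge1$.

\begin{lemma}\label{l6b}
Under {\rm (C1)}, $w_n(d)$ converges as $n\to\infty$ and is $O(|d|^{2\sigma})$. In the
setting of Theorem \ref{thm3}(a), $r_n(d)=w_n(d)-\frac12d^2\iota(2n)$ converges and is
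$O(\nu_d^2)$. Both bounds are uniform in $n$ and $d\ne0$.
\end{lemma}

\begin{proof}
The first claim is (\ref{sum}) with $p=q=1$. For the second, put
$N=\lceil d^{2/\beta}\rceil\ge d^2$ and $x_k=x_k(d)$. If $n\le N$, then
$|r_n(d)|\le N+d^2\iota(2N)=O(\nu_d^2)$. If $n>N$, then
$$
r_n(d)-r_N(d)=\sum_{k=N}^{n-1}\Big(1-e^{-x_k/2}-\frac{x_k}2\Big)
+\frac12\sum_{i,j=0}^{d-1}\Big(\sum_{k=N}^{n-1}\delta_{2k+i+j}-\iota(2n)+\iota(2N)\Big).
$$
The first sum is dominated termwise by $\sum_{k\ge N}x_k^2=O(d^4N^{1-2\beta})=O(N)$. By
(\ref{tele}), the last bracket, with $\ell=i+j<2d$, equals
$$
\sum_{k=N}^{n-1}\eps_{2k+\ell}+\big(\iota(2n+\ell)-\iota(2n)\big)
-\big(\iota(2N+\ell)-\iota(2N)\big).
$$
This converges and is $O(1+dN^{-\beta})=O(1)$. There are $d^2\le N$ such brackets.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Since $a,b\in B$, Lemma \ref{l6b} and the Cauchy-Schwarz inequality allow dominated
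convergence in (\ref{trace}). The convergence is uniform on compact sets, because the
tails of the dominating series are uniformly small there. In case (b) this shows that
$\trace P_nRP_n$ converges. In case (a) it converges after subtracting $\iota(2n)$ times
$$
-\frac12\sum_dd^2a_db_{-d}=-\frac1{4\pi}\int_0^{2\pi}a'b'\,d\theta
=\frac1{4\pi}\int_0^{2\pi}\big((\log a)'\big)^2d\theta=\Omega[a].
$$
Proposition \ref{p6} now gives both limits. Under the extra hypothesis in (b), $R$ is
trace class by Lemma \ref{l6a} and (iii), and the limit is
${\det}_2(I+R)e^{\trace R}=\det(I+R)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}(b)]
As in \cite{ER}, we take a logarithmic derivative. Put $U=T(f_-)$, $L=T(f_+)$,
$S_t=T(e^{-tf})=e^{-tU}e^{-tL}$ and $Y_t=M(e^{tf})$. By Theorem \ref{thm3}(b) and (iv),
$\E e^{t\cZ}=\det(S_tY_t)$. By Lemma \ref{l6a} and (iii), $S_tY_t-I$ is analytic in $t$
with values in the trace class. For small $t$ we thus have
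$(\ln\E e^{t\cZ})'=\trace(S_t^{-1}S_t'+Y_t'Y_t^{-1})$. Here
$$
S_t^{-1}S_t'=-e^{tL}Ue^{-tL}-L=-T(f)+\int_0^te^{sL}(UL-LU)e^{-sL}ds,
$$
and by (iii) the integrand is trace class with trace $\sum_{k\ge1}k|f_k|^2$. Comparing
coefficients in $Y_t'=(Y_t'Y_t^{-1})Y_t$ with (\ref{rec}) gives
$Y_t'Y_t^{-1}=\sum_{m\ge1}C_mt^{m-1}/(m-1)!$. Since $C_1-T(f)=K(f)$ has zero diagonal,
$$
(\ln\E e^{t\cZ})'=t\sum_{k\ge1}k|f_k|^2+\sum_{m\ge2}\frac{t^{m-1}}{(m-1)!}\trace C_m ,
$$
from which the cumulants are read off.
\end{proof}

\section*{Appendix: On Andr\'eief's identity}

Let $e_0,\dots,e_{n-1}$ be an orthonormal basis of $\cP_n$ for a reference measure $\m$,
which need not be radial. The Vandermonde product is a constant multiple of
$\det(e_j(z_k))$. For bounded $\varphi$, expanding this determinant and its conjugate
over bijections $\pi,\tau:\{1,\dots,n\}\to\{0,\dots,n-1\}$ gives
$$
\int|\det(e_j(z_k))|^2\prod_{k=1}^n\varphi(z_k)\,d\m(z_k)
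=\sum_{\pi,\tau}\operatorname{sgn}(\pi\tau^{-1})
\prod_{k=1}^n\langle\varphi e_{\pi(k)},e_{\tau(k)}\rangle
=n!\,\det\big(\langle\varphi e_k,e_j\rangle\big).
$$
Dividing by the case $\varphi=1$ yields (\ref{gram}) and (\ref{detform}).

\end{document}
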